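\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\def\eps{\varepsilon}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Spiral and nasty endpoints of tent inverse limit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvin, Anu\v si\'c, Bruin and \v Cin\v c showed that all folding points of a tent inverse limit are endpoints exactly when the critical point is persistently recurrent. For infinite critical orbits, we prove that a typical folding point is then a spiral endpoint. We also characterise when spiral endpoints exist and when all folding points are spiral. Nasty endpoints can occur even if the kneading map tends to infinity. In the other direction, the critical orbit can be dense while all non-degenerate proper subcontinua are arcs. This settles three problems of these authors and a question of Boyland, de Carvalho and Hall.
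\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1996, Barge, Brucks and Diamond found a dense $G_\delta$ set $\cA$ of slopes for which each open subset of the core inverse limit of the tent map contains copies of all tent inverse limits \cite{BBD}. A finite critical orbit, on the other hand, gives a space which is a Cantor set of arcs near all but finitely many points. One way to understand the spaces between these extremes is to classify their \emph{folding points}, the points at which this product structure fails.

Let $T$ be a tent map with slope $s\in(\sqrt2,2]$ whose critical point $c$ has an infinite orbit. Let $Q$ be its kneading map and $X'$ its core inverse limit. A point of $X'$ is an \emph{endpoint} if the subcontinua containing it are linearly ordered by inclusion. The set $\E$ of endpoints lies in the set $\F$ of folding points. Following Alvin, Anu\v si\'c, Bruin and \v Cin\v c \cite{AABC}, we call an endpoint \emph{flat} if it lies in an arc on which the zeroth coordinate is injective, \emph{spiral} if it lies in an arc but is not flat, and \emph{nasty} if it lies in no arc. This gives a partition $\E=\E_F\cup\E_S\cup\E_N$.

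The main theorem of \cite{AABC} states that $\F=\E$ if and only if $c$ is persistently recurrent. Anu\v si\'c and \v Cin\v c \cite{AnC} extended it to a large class of interval maps. Recently Alvin and \v Cin\v c \cite{AlC} corrected the original proof and showed that persistent recurrence forces $Q$ to be unbounded. These results do not decide which of the three types prevails. In \cite{AABC}, spiral endpoints are found when $Q(k)\to\infty$ and eventually $Q(k)\le k-2$, when $s\in\cA$, and under related conditions on subsequences of $Q$. Nasty endpoints of tent inverse limits are found there only for $s\in\cA$. Bruin \cite{Br3} excludes them when $Q(k)\to\infty$ and eventually $Q(k+1)>Q(Q(k)+1)+1$.

Our aim is to sharpen the characterisation of $\F=\E$ so that it also determines the type of the endpoints. The main results are the following.
\begin{itemize}
\item If $c$ is persistently recurrent, then a residual subset of $\F$ consists of spiral endpoints, each of which is the only folding point in its composant (Theorem~\ref{thm:main}). In particular, $\F=\E_F$ and $\F=\E_N$ never hold.
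\item Spiral endpoints exist if and only if $Q$ is unbounded, and $\E=\E_F$ if and only if $Q$ is bounded (Theorem~\ref{thm:spiral}). This solves \cite[Problem 3]{AABC}.
\item We have $\F=\E_S$ if and only if $Q(k)\to\infty$ and the Hofbauer tower contains no configuration of a kind that we call a nest (Theorem~\ref{thm:FisS}). The second condition cannot be dropped (Theorem~\ref{thm:nastyex}), so the answer to \cite[Problem 5]{AABC} is negative.
\end{itemize}

The same methods apply when the critical orbit is dense in the core. Boyland, de Carvalho and Hall \cite{BdCH} proved that a typical point of $X'$ is then an endpoint, and asked whether it lies in an arc. We show that each answer occurs for a dense set of slopes. For $s\in\cA$ a typical point is nasty (Theorem~\ref{thm:generic}). For another dense set of slopes, the critical orbit is dense and every non-degenerate proper subcontinuum of $X'$ is an arc (Theorem~\ref{thm:arcs}). This gives a negative answer to \cite[Problem 9]{AABC}. It also yields an indecomposable continuum with a Borel union of composants that is neither meagre nor residual (Corollary~\ref{cor:composants}).

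Section~\ref{sec:prel} fixes notation and recalls what we need from kneading theory. Section~\ref{sec:subcon} gives criteria for a subcontinuum to be an arc. The theorems on endpoints are in Section~\ref{sec:end}, and the two families of examples are built in Appendix~\ref{app}.

\section{Preliminaries and notation}\label{sec:prel}

Let $T(x)=T_s(x)=\min\{sx,s(1-x)\}$ with $s\in(\sqrt2,2]$, and put $c=\frac12$ and $c_n=T^n(c)$. Unless stated otherwise, \emph{$\orb(c)$ is infinite}. The \emph{core} is $I=[c_2,c_1]$, and
$$X'=\{(\dots,x_{-1},x_0): x_{-n}\in I,\ T(x_{-n-1})=x_{-n}\text{ for }n\ge0\}$$
has the metric $\sum_n2^{-n}|x_{-n}-y_{-n}|$. It is an indecomposable chainable continuum. We write $\pi_n(x)=x_{-n}$ and $H_n=\pi_n(H)$, and $\sigma(x)=(\dots,x_0,T(x_0))$ is the shift homeomorphism. A closed set is the inverse limit of its projections. Thus subcontinua $H$ correspond to sequences of closed intervals in $I$ with $T(H_{n+1})=H_n$. Arcs are non-degenerate, and $[a,b]$ is the interval between $a$ and $b$ in either order.

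For an interval $J\subset I$ we have $|T(J)|\ge s|J|/2$. Also $|T^2(J)|\ge s^2|J|/2$, unless both $J$ and $T(J)$ contain $c$, in which case $T^2(J)=I$. Hence every non-degenerate interval eventually covers $I$, every proper subcontinuum satisfies $|H_n|\to0$, and
\begin{equation}\label{eq:exp}
|T^n(J)|\ge|J|/2,\qquad |H_0|\le\diam H\le4|H_0|
\end{equation}
for all $n\ge0$ and all subcontinua $H$.

\subsection{Cutting times}
We refer to \cite{BB} and \cite[Section 2.1]{AABC} for the facts in this subsection. The \emph{levels} of the Hofbauer tower are $D_1=[c,c_1]$ and
$$D_{n+1}=[c_{n+1},c_1]\ \text{ if }c\in D_n,\qquad D_{n+1}=T(D_n)\ \text{ otherwise}.$$
The $n$ with $c\in D_n$ are the \emph{cutting times} $1=S_0<S_1<\cdots$. The \emph{kneading map} is defined by $S_k-S_{k-1}=S_{Q(k)}$ and $Q(0)=0$. We have $Q(1)=0$, and $D_{S_k}=[c_{S_k},c_{S_{Q(k)}}]$ for $k\ge1$.

It will be convenient to record only distances to $c$. Put
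$$\gamma_k=|c_{S_k}-c|,\qquad\lambda_k=s^{S_k},\qquad\zeta_k=\gamma_k/\lambda_k,\qquad\Upsilon_k=[\zeta_k,\zeta_{k-1}),$$
with $\zeta_{-1}=\frac12$. The points $c\pm\zeta_k$ are the closest precritical points, and $\zeta_k$ decreases to $0$. For $r\in\Upsilon_k$ let
$$F(r)=\lambda_kr-\gamma_k,\qquad G(r)=\max\{\gamma_k,F(r)\}.$$
The map $F$ is the radial form of the induced map in \cite[Appendix A]{AABC}. Write $B(r)=[c-r,c+r]$. The \emph{arms} of an interval containing $c$ are the two closed pieces into which $c$ divides it. The basic property of closest precritical points reads as follows.
\begin{itemize}
\item[(R)] If $r\in\Upsilon_k$, then $c\notin T^j(B(r))$ for $0<j<S_k$. Moreover, $T^{S_k}$ maps each arm of $B(r)$ affinely onto the interval which has $[c,c_{S_k}]$ as one arm and whose other arm has length $F(r)$.
\end{itemize}
Furthermore,
\begin{equation}\label{eq:gamma}
\gamma_k\in\Upsilon_{Q(k+1)},\qquad F(\gamma_k)=\gamma_{k+1}\qquad(k\ge0).
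\end{equation}
For $k\ge1$ this gives
\begin{equation}\label{eq:rec}
\lambda_k\zeta_{k-1}=\lambda_{Q(k)}\gamma_{k-1}=\gamma_k+\gamma_{Q(k)},
\end{equation}
and therefore
\begin{equation}\label{eq:range}
F(\Upsilon_k)=[0,\gamma_{Q(k)}),\qquad\zeta_{k-1}\le s^{-S_k}.
\end{equation}
Note that $\gamma_{k-1}\le|D_n|\le\gamma_k+\gamma_{Q(k)}$ for $S_{k-1}<n\le S_k$. By \eqref{eq:gamma}, $Q$ is bounded if and only if $\inf_k\gamma_k>0$, and $Q(k)\to\infty$ implies $|D_n|\to0$.

Finally, let $V(r)=T(B(r))=[c_1-sr,c_1]$. This is the image of every interval whose longer arm has length $r$. Hence
\begin{equation}\label{eq:V}
V(\gamma_k)=D_{S_k+1},\qquad T^{S_k}(V(r))=V(G(r))\quad\text{for }r\in\Upsilon_k.
\end{equation}
In particular, the image of a level is again a level.

\subsection{Symbolic dynamics}\label{sec:symb}
The \emph{kneading sequence} $\nu=\nu_1\nu_2\cdots$ is the itinerary of $c_1$, where $0$ stands for the left of $c$ and $1$ for the right. A prime switches a symbol. With $\Delta_j=\nu_1\cdots\nu_{S_j-1}\nu'_{S_j}$ we have
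\begin{equation}\label{eq:blocks}
\nu_{S_{k-1}+1}\cdots\nu_{S_k}=\Delta_{Q(k)}.
\end{equation}
Let $\tau(k)=(Q(k+1),Q(k+2),\dots)$, and let $\prec$ be the lexicographic order. Since $F$ increases on each $\Upsilon_j$, it follows from \eqref{eq:gamma} that
\begin{equation}\label{eq:order}
\tau(k)\prec\tau(l)\quad\Longrightarrow\quad\gamma_k>\gamma_l.
\end{equation}
By \cite{Hof,Br0}, a map $Q\colon\N\to\N_0$ with $Q(k)<k$ is the kneading map of a unimodal map if and only if
\begin{equation}\label{eq:adm}
\tau(p)\succeq\tau(Q^2(p))
\end{equation}
for all $p\ge1$. That map is renormalisable if and only if there is $k\ge1$ with $Q(p)\ge k$ for all $p>k$. If $Q$ is unbounded, then $\nu$ is not eventually periodic. So an unbounded, non-renormalisable $Q$ satisfying \eqref{eq:adm} belongs to a tent map with $s\in(\sqrt2,2)$ and infinite critical orbit, see \cite{dMvS}.

\section{Subcontinua}\label{sec:subcon}

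We use the description of subcontinua due to Brucks and Bruin \cite{BrBr}. The \emph{critical projections} of a subcontinuum $H$ are the $n$ with $c\in H_n$. Suppose that $H$ is proper and non-degenerate, and has infinitely many critical projections $n_0<n_1<\cdots$. Let $r_i\ge t_i$ be the lengths of the arms of $H_{n_i}$, and define $k_i$ by $r_i\in\Upsilon_{k_i}$. Then $k_i\to\infty$. Since $T(H_{n_i})=V(r_i)$, property (R) gives
\begin{equation}\label{eq:chain}
n_i-n_{i-1}=S_{k_i},\qquad\{r_{i-1},t_{i-1}\}=\{\gamma_{k_i},F(r_i)\}\qquad(i\ge1).
\end{equation}

Recall from \cite{Na} that a continuum is locally connected if it is a finite union of arbitrarily small subcontinua, and that a non-degenerate locally connected chainable continuum is an arc.

\begin{lemma}\label{lem:cover}
Let $H$ be a non-degenerate subcontinuum. Suppose that for every $\eps>0$ there is $N$ such that, for all large $m$, $H_m$ is a union of $N$ closed intervals $J$ with $|T^m(J)|\le\eps$. Then $H$ is an arc.
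\end{lemma}

\begin{proof}
Call the intervals $J^{m,1},\dots,J^{m,N}$. Along a subsequence of $m$, the intervals $T^{m-n}(J^{m,i})$ converge for all $n$ and $i$. For fixed $i$ the limits are the projections of a subcontinuum $C^i$, and $\diam C^i\le4\eps$ by \eqref{eq:exp}. The closed set $\bigcup_iC^i$ has the same projections as $H$, so it equals $H$. Thus $H$ is locally connected.
\end{proof}

The next criterion is a metric relative of \cite[Theorem 1]{BrBr}. Unlike that theorem, it allows the short arms to be mapped over $c$ infinitely often.

\begin{proposition}\label{prop:arc}
Let $H$ be a non-degenerate subcontinuum. Let $t(n)$ be the length of the shorter arm of $H_n$ if $c\in H_n$, and $t(n)=0$ otherwise. If $s^nt(n)\to0$, then $H$ is an arc.
\end{proposition}

\begin{proof}
Fix $0<\eps<|H_0|/2$, and take $p$ with $s^nt(n)\le\eps$ for $n>p$. We claim that for $n\ge p$ the interval $H_n$ splits into three consecutive intervals, of which the middle one has length at most $s^{p-n}$, and each outer one $E$ satisfies
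$$|E|\ge\eps s^{-n},\qquad|T^n(E)|\le\eps.$$
For $n=p$ take outer intervals of length $\eps s^{-p}$. Given the splitting of $H_n$, pull it back homeomorphically to $H_{n+1}$ if $c\notin H_{n+1}$, and to a longest arm of $H_{n+1}$ otherwise. In the second case add the other arm to the outer interval that ends at $c$. That interval has length at least $\eps s^{-n-1}\ge t(n+1)$, so its image does not change. This proves the claim. Now cut the middle interval into $\lceil s^p/\eps\rceil$ equal parts and apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{definition}
A closed interval is \emph{anchored} if both its ends lie in $\omega(c)$. A subcontinuum is \emph{anchored} if all its projections are.
\end{definition}

The anchored subcontinua form a closed set in the Hausdorff metric. If $c$ is recurrent, then $\orb(c)\subset\omega(c)$, so images of anchored intervals are anchored. We shall use the theorem of Raines \cite{Raines}, in the form of \cite[Proposition 4.1]{AABC}:
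\begin{equation}\label{eq:raines}
\F=\{x\in X':x_{-n}\in\omega(c)\text{ for all }n\ge0\}.
\end{equation}

\begin{proposition}\label{prop:anch}
Assume that $c$ is recurrent.
\begin{enumerate}
\item[(a)] If a non-degenerate subcontinuum $H$ is not an arc, then every $x\in H\cap\F$ lies in a non-degenerate anchored subcontinuum of $H$.
\item[(b)] If $\F=\E$, then no non-degenerate anchored subcontinuum is a proper subset of an arc.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $P_n\ni x_{-n}$ be the convex hull of $H_n\cap\omega(c)$. It is the largest anchored subinterval of $H_n$, so $T(P_{n+1})\subset P_n$. The intervals $\bigcap_{m\ge n}T^{m-n}(P_m)$ are therefore the projections of an anchored subcontinuum of $H$ containing $x$. Suppose that it is degenerate. Given $\eps>0$, we can then fix $n$ with $|T^n(P_n)|\le\eps$.

For $m>n$ consider $g=T^{m-n}\colon H_m\to H_n$. It maps each of its interior turning points into $\orb(c)\cap H_n\subset P_n$. Hence $g^{-1}(P_n)$ is an interval, and $g$ is monotone on each of the at most two components of its complement. These components have length at most $s^{n-m}$. Cut each of them into $\lceil s^n/\eps\rceil$ equal parts. Lemma~\ref{lem:cover} shows that $H$ is an arc, a contradiction.

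(b) Suppose that such a subcontinuum $K$ is a proper subset of an arc $A$. There is a subarc $C\subset A$ which avoids the ends of $A$, meets $K$, and is not contained in $K$. For large $n$ the interval $C_n$ meets $K_n$ and is not contained in it, so it contains an end of $K_n$. Thus the nested compact sets $C\cap\pi_n^{-1}(\omega(c))$ are non-empty, and $C$ contains a folding point. This point is interior to $A$, so it is not an endpoint.
\end{proof}

\begin{lemma}\label{lem:one}
Suppose that $x\in\E$ and that every non-degenerate proper subcontinuum containing $x$ is an arc. Then the composant of $x$ contains no other endpoint.
\end{lemma}

\begin{proof}
Otherwise there is an arc whose ends are $x$ and another endpoint. It lies in a strictly larger proper subcontinuum, which is again an arc. One of the two endpoints is interior to the larger arc, which is impossible.
\end{proof}

\section{Endpoints and folding points}\label{sec:end}

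\subsection{Folding points}
Call a subcontinuum $A$ \emph{straight} if $\pi_0|_A$ is injective, or equivalently, if $c$ is not interior to $A_n$ for any $n\ge1$. The maximal straight subcontinua are the basic arcs of \cite{AABC}. Put
$$\ell(x)=\max\{|A_0|:A\ni x\text{ is straight}\}.$$
Hausdorff limits of straight subcontinua are straight. So the maximum exists and $\ell$ is upper semicontinuous. We collect the known facts that we need.

\begin{proposition}\label{prop:known}\
\begin{enumerate}
\item[(a)] A point is not an endpoint if and only if it is interior to an arc on which some $\pi_n$ is injective \cite[Proposition 2]{Br1}.
\item[(b)] The set $\{\ell=0\}$ equals $\E_S\cup\E_N$ and is invariant under $\sigma^{\pm1}$ \cite[Section 4.2]{AABC}.
\item[(c)] If $x\in\E$, then $\{\sigma^n(x):n\in\Z\}$ is dense in $\F$ \cite[Corollary 4.6]{AABC}.
\item[(d)] If $Q$ is bounded, then $\E=\E_F$ \cite[Proposition 4.9]{AABC}.
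\item[(e)] We have $Q(k)\to\infty$ if and only if $\ell$ vanishes on $\F$ \cite[Propositions 4.16 and 4.19]{AABC}.
\end{enumerate}
\end{proposition}

For this formulation of (a), see also \cite[Section 4]{AnC}. Note that an arc $A$ on which $\pi_n$ is injective has finitely many critical projections. Indeed, if $c\in A_m$ and $m>n$, then $c_{m-n}$ is an end of $A_n$.

A recurrent critical point is \emph{reluctantly recurrent} if for some $\delta>0$ there are arbitrarily long backward orbits $(y_{-l},\dots,y_0)$ in $\omega(c)$ along which the $\delta$-neighbourhood of $y_0$ pulls back monotonically. Otherwise it is \emph{persistently recurrent}.

\begin{theorem}[{\cite[Theorem 4.13]{AABC}, \cite{AlC}}]\label{thm:old}
We have $\F=\E$ if and only if $c$ is persistently recurrent.
\end{theorem}

The next lemma is due to Alvin and \v Cin\v c \cite{AlC}. We include a short proof.

\begin{lemma}\label{lem:unb}
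If $c$ is persistently recurrent, then $Q$ is unbounded.
\end{lemma}

\begin{proof}
Suppose that $c$ is recurrent and $\delta=\inf_k\gamma_k>0$. Then all levels have length at least $\delta$. Take $n\ge1$ with $|c_n-c|<\delta$, say $|c_n-c|\in\Upsilon_k$. By recurrence, $k$ can be arbitrarily large. Since $n$ is not a cutting time, $D_n$ extends from $c_n$ away from $c$. The map $T^{S_k}$ sends a subinterval of $D_n$ ending at $c_n$ homeomorphically onto $D_{n+S_k}$. By (R), it sends $[c,c_n]$ homeomorphically onto an interval of length at least $\gamma_k$. As $c_n$ is not precritical, $T^{S_k}$ is monotone on the union of these two intervals. So the $\delta/2$-neighbourhood of $c_{n+S_k}$ pulls back monotonically along $(c_n,\dots,c_{n+S_k})$, and $c$ is reluctantly recurrent.
\end{proof}

\subsection{Flat and spiral endpoints}
The following theorem removes the extra hypotheses from \cite[Propositions 4.21 and 4.22]{AABC}. Its proof relies on the constant slope through \eqref{eq:rec}. The statement fails for infinitely renormalisable logistic maps, which have unbounded $Q$ and $\F=\E_N$ \cite[Theorem 4.28]{AABC}.

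\begin{theorem}\label{thm:spiral}
The following are equivalent:
\begin{enumerate}
\item $Q$ is unbounded;
\item $\E_S\ne\emptyset$;
\item $\E_S\cup\E_N$ is a dense $G_\delta$ subset of $\F$;
\item $\E\ne\E_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\{\ell=0\}$ is a $G_\delta$, so (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1) follows from Proposition~\ref{prop:known}(b)--(d). Assume (1), so that $\inf_k\gamma_k=0$.

\emph{Step 1: one pull-back.} For $r>0$ let $j(r)=\min\{j:\gamma_j\le r\}$, and write $\theta_j=1/(\lambda_j-1)$. As $r$ decreases to $0$, $j(r)$ increases to infinity. Let $r$ be so small that $j=j(r)$ satisfies $\theta_j\le\frac13$. Let $k=k(r)$ be minimal with $\gamma_k\le\theta_jr$. Then $k\ge j\ge1$. Also $\gamma_k\le\gamma_j$, because either $k=j$ or $\gamma_j>\theta_jr$.

We claim that $\gamma_{Q(k)}>r$. If $Q(k)<j$, this holds by the definition of $j$. If $Q(k)\ge j$, then \eqref{eq:rec} and the minimality of $k$ give
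$$\gamma_{Q(k)}=\lambda_{Q(k)}\gamma_{k-1}-\gamma_k>\lambda_j\theta_jr-\theta_jr=r.$$
By \eqref{eq:range}, the number $r'=(r+\gamma_k)/\lambda_k$ lies in $\Upsilon_k$ and $F(r')=r$. Moreover $r'\le(1+\theta_j)r/\lambda_j=\theta_jr$.

\emph{Step 2: an arc.} Start with a small $r_0$ and put
$$k_{i+1}=k(r_i),\qquad r_{i+1}=r_i',\qquad t_i=\gamma_{k_{i+1}},\qquad n_i=S_{k_1}+\dots+S_{k_i}.$$
Let $J_i\subset D_{S_{k_{i+1}}}$ be the interval with short arm $[c,c_{S_{k_{i+1}}}]$ and long arm of length $r_i$. By (R), $T^{S_{k_{i+1}}}(J_{i+1})=J_i$. So there is a subcontinuum $H$ with $H_{n_i}=J_i$, and its critical projections are the $n_i$.

For given $j$, the indices $i$ with $j(r_i)=j$ form a finite block. If it is non-empty, let $i^*$ be its last element. Then $t_{i^*}/r_{i^*}\le\theta_j$, and for the other $i$ in the block
$$t_i\le\gamma_j\le r_{i^*}\le\theta_j^{\,i^*-i}r_i.$$
The block thus contributes at most $3\theta_j$ to $\sum_it_i/r_i$. This series converges, since $\lambda_j\ge s^{j+1}$. Now
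$$s^{n_{i+1}}r_{i+1}=s^{n_i}r_i(1+t_i/r_i),$$
so $s^{n_i}r_i$ is bounded and $s^{n_i}t_i\to0$. By Proposition~\ref{prop:arc}, $H$ is an arc.

\emph{Step 3: its end.} Choose $y^i\in H$ with $\pi_{n_i}(y^i)=c$, and let $x$ be a limit point of this sequence. An arc containing a neighbourhood of $x$ in $H$ has infinitely many critical projections, so no $\pi_n$ is injective on it.

If $x$ is interior to an arc $A$, then $A\cup H$ is locally connected and hence an arc. So $A$ contains a neighbourhood of $x$ in $H$. By Proposition~\ref{prop:known}(a), $x\in\E$. In particular $x$ is an end of $H$. Any arc containing $x$ either contains $H$ or is contained in $H$. It therefore contains a neighbourhood of $x$ in $H$, and is not straight. Thus $x\in\E_S$.
\end{proof}

We can now strengthen Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:main}
Assume that $c$ is persistently recurrent, or equivalently that $\F=\E$. Then there is a residual subset $R$ of $\F$ such that for every $x\in R$:
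\begin{enumerate}
\item $x$ is a spiral endpoint;
\item every non-degenerate proper subcontinuum containing $x$ is an arc;
\item $x$ is the only folding point in its composant.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(c), every orbit in $\F=\E$ is dense. So $\sigma|_\F$ is minimal, and forward orbits are dense as well. By Lemma~\ref{lem:unb} and Theorem~\ref{thm:spiral}, the set $\{\ell=0\}$ is residual in $\F$, and some arc $A$ contains an endpoint $z$. Fix $0<\delta<|A_0|/2$. Let $Z_m$ be the set of folding points that lie in an anchored subcontinuum $K$ with $1/m\le|K_0|\le\delta$. This set is closed.

Suppose that $\sigma^n(z)$ lies in such a $K$ for some $n\ge0$. By \eqref{eq:exp}, $|\pi_0(\sigma^n(A))|>\delta$. Since $\sigma^n(z)$ is an endpoint, $K$ is a proper subset of the arc $\sigma^n(A)$. This contradicts Proposition~\ref{prop:anch}(b). Hence $Z_m$ misses the forward orbit of $z$, and is nowhere dense in $\F$. So
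$$R=\{\ell=0\}\setminus\bigcup_{m\ge1,\,n\ge0}\sigma^n(Z_m)$$
is residual in $\F$.

Let $x\in R$. If $x$ belonged to a non-degenerate proper anchored subcontinuum $K$, then $0<|K_n|\le\delta$ for some $n$, and $\sigma^{-n}(x)$ would lie in some $Z_m$. Therefore (2) follows from Proposition~\ref{prop:anch}(a). In particular $x$ lies in an arc, which gives (1). Finally, (3) follows from Lemma~\ref{lem:one}.
\end{proof}

\subsection{Nasty endpoints}
We next decide when the residual set of spiral endpoints is all of $\F$. The following can be viewed as a dynamical version of \cite[Proposition 4.26]{AABC}.

\begin{proposition}\label{prop:nasty}
Assume that $c$ is persistently recurrent. A point is nasty if and only if it lies in arbitrarily small non-degenerate anchored subcontinua.
\end{proposition}

\begin{proof}
Every point lies in arbitrarily small non-degenerate subcontinua. For a nasty point none of them is an arc, and Proposition~\ref{prop:anch}(a) applies. Conversely, a point $x$ with the stated property lies in $\F=\E$ by \eqref{eq:raines}. If $x$ belonged to an arc, then all sufficiently small subcontinua containing $x$ would be proper subsets of that arc, contrary to Proposition~\ref{prop:anch}(b).
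\end{proof}

\begin{definition}
A \emph{nest} in the Hofbauer tower is an array of positive integers $d(m,n)$, $m\ge1$, $n\ge0$, such that
$$T(D_{d(m,n+1)})=D_{d(m,n)},\qquad D_{d(m+1,n)}\subset D_{d(m,n)},$$
and $d(m,0)\to\infty$ as $m\to\infty$.
\end{definition}

These conditions involve only the order of the points $c_n$, so they are determined by $Q$. Each row of a nest lists the projections of a subcontinuum, and these subcontinua decrease with $m$. If $Q(k)\to\infty$, they shrink to a single point, the \emph{point of the nest}.

\begin{theorem}\label{thm:FisS}
If $Q(k)\to\infty$, then the nasty endpoints are exactly the points of nests. Consequently, $\F=\E_S$ if and only if $Q(k)\to\infty$ and the Hofbauer tower has no nest.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:known}(b),(e), it suffices to prove the first statement. So let $Q(k)\to\infty$. Then $\F=\E$, and no folding point lies in an arc on which some $\pi_n$ is injective. Levels are anchored, so the point of a nest is nasty by Proposition~\ref{prop:nasty}.

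Conversely, let $x$ be nasty. As $x$ is an endpoint, Proposition~\ref{prop:nasty} gives a decreasing sequence of non-degenerate proper anchored subcontinua shrinking to $x$. It remains to show that all projections of such a subcontinuum $K$ are levels.

If $K$ had finitely many critical projections, then some $\pi_n$ would be injective on $K$, and the ends of $K$ would be folding points. So there are infinitely many, and we use the notation of \eqref{eq:chain}. Suppose that $F(r_i)>\gamma_{k_i}$ for all $i>i_0$. For these $i$, the map $T^{S_{k_i}}$ sends a subinterval of the long arm of $K_{n_i}$ homeomorphically onto the long arm of $K_{n_{i-1}}$, outer end to outer end. Pulling back the long arm of $K_{n_{i_0}}$ in this way, we get an arc on which $\pi_{n_{i_0}}$ is injective and which ends at a folding point. This is impossible.

Hence $r_{i-1}=\gamma_{k_i}$ for infinitely many $i$. For these $i$, the projection $T(K_{n_{i-1}})=V(\gamma_{k_i})$ is a level. Images of levels are levels, so every $K_n$ is a level.
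\end{proof}

Problem 5 of \cite{AABC} asks whether $Q(k)\to\infty$ alone gives $\F=\E_S$ for maps that are not infinitely renormalisable. It does not, so the additional inequality in \cite[Theorem 1.1]{Br3} cannot be omitted either.

\begin{theorem}\label{thm:nastyex}
For a dense set of slopes in $(\sqrt2,2]$ we have $Q(k)\to\infty$ and $\E_N\ne\emptyset$.
\end{theorem}

The proof is in Appendix~\ref{app:nest}. For these slopes $\E_N$ is dense in $\F$ by Proposition~\ref{prop:known}(c), and meagre by Theorem~\ref{thm:main}.

\subsection{Dense critical orbits}
If $\orb(c)$ is dense in $I$, then $\F=X'$. By \cite[Proposition A.2]{AABC}, the set $\cA$ consists of the slopes for which already $\{c_{S_k}\}$ is dense in $I$. For these slopes $\E_N$ is dense \cite[Corollary 4.30]{AABC}. We show that it is residual, so Theorem~\ref{thm:main} does not extend to all unbounded $Q$. The repeated folding in the proof follows the idea of \cite{BBD}.

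\begin{theorem}\label{thm:generic}
If $\{c_{S_k}:k\ge0\}$ is dense in $I$, then $\E_N$ is residual in $X'$.
\end{theorem}

\begin{proof}
The map $F$ sends $(\zeta_0,\gamma_0)$ onto $(0,\gamma_1)$. By \eqref{eq:gamma}, the numbers $\gamma_k<\gamma_1$ with $Q(k)=0$ are therefore dense in $(0,\gamma_1)$. For such $k$ we have $2\zeta_k\in\Upsilon_k$ by \eqref{eq:range}, and $2\zeta_k<\gamma_k$. By (R), $T^{S_k}$ maps each arm of $B(2\zeta_k)$ onto $B(\gamma_k)$.

Let $0<u<v\le\gamma_1$ and $p\ge0$. We claim that there are $q\ge0$ and $0<u'<v'\le\gamma_1$ such that $T^q(B(v'))\subset B(v)$, and $B(u')$ contains $2^p$ intervals with disjoint interiors, each mapped onto $B(u)$ by $T^q$. This is trivial for $p=0$. To pass from $p$ to $p+1$, take $k$ as above with $u'<\gamma_k<v'$. Then replace $q$ by $q+S_k$, $u'$ by $2\zeta_k$, and $v'$ by a number slightly larger than $2\zeta_k$.

For rational $\delta\in(0,\gamma_1/3)$ and $N\in\N$, let $Y(\delta,N)$ be the union of all subcontinua $A$ such that $|A_0|\ge4\delta$ and $A$ is a union of $N$ subcontinua $C$ with $|C_0|\le\delta$. Every arc lies in some $Y(\delta,N)$. So it suffices to show that these sets are nowhere dense.

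As $\orb(c)$ is dense, a given non-empty open subset of $X'$ contains $\pi_n^{-1}(B(\eta))$ for some $n$ and $\eta>0$. By \eqref{eq:exp} there are $0<u<v\le\gamma_1$ with $|T^n(B(u))|=2\delta$ and $|T^n(B(v))|=3\delta$. Apply the claim with $2^p\ge4N+3$. Among the resulting intervals, choose $J$ with at least $2N+1$ others on each side. The set
$$W=\{x:x_{-n-q}\in J^\circ,\ |x_{-n}-c|<\eta\}$$
is a non-empty open subset of the given one.

Suppose that a subcontinuum $A$ as above meets $W$. Since $|A_0|>3\delta$, the interval $A_{n+q}$ is not contained in $B(v')$. So it contains $2N+1$ of our intervals. Each of them has a $T^{n+q}$-image of length $2\delta$. Hence each of the $N$ intervals $C_{n+q}$ contains none of them, and meets the interiors of at most two. This contradiction shows that $W\cap Y(\delta,N)=\emptyset$.
\end{proof}

It is shown in \cite[Proposition A.1]{AABC} that a dense critical orbit does not imply $s\in\cA$. Problem 9 of that paper asks whether the self-similarity of \cite{BBD} holds nonetheless. The next theorem, proved in Appendix~\ref{app:arcs}, shows that it can fail completely.

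\begin{theorem}\label{thm:arcs}
For a dense set of slopes in $(\sqrt2,2]$, the critical orbit is dense in $I$, $Q$ is unbounded, and every non-degenerate proper subcontinuum of $X'$ is an arc.
\end{theorem}

\begin{corollary}\label{cor:composants}
For these slopes, $\E_N=\emptyset$, and $\E_S$ is a dense $G_\delta$ subset of $X'$ that meets each composant at most once. Moreover, some Borel union of composants of $X'$ is neither meagre nor residual.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:spiral} and Lemma~\ref{lem:one}. Let $U$ be a non-empty open set that is not dense, and let $W$ be the union of the composants that meet $U\cap\E_S$. Then $W\cap\E_S=U\cap\E_S$, so $W$ differs from $U$ by a meagre set. The pairs of points lying in a common composant form an $F_\sigma$ set. Thus $W$ is an injective projection of the Borel set of such pairs $(x,y)$ with $x\in U\cap\E_S$. By the Lusin--Souslin theorem it is Borel.
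\end{proof}

In the terminology of Kuratowski \cite{Ku}, the composants of $X'$ are not strictly transitive in the sense of category. He proved that those of the Knaster continuum are, and raised the question for general indecomposable continua. We do not know of an earlier counterexample.

Our description of nasty endpoints requires persistent recurrence, and we leave the following open.

\begin{problem}
For which reluctantly recurrent critical points is $\E_N$ residual in $\F$?
\end{problem}

\appendix
\section{Constructing the kneading maps}\label{app}

Both constructions start from an arbitrarily long piece of a bounded kneading map. Take $s_0\in(\sqrt2,2)$ with a strictly preperiodic critical point; it is well known that such slopes are dense. Its kneading map $Q_0$ is bounded, say by $M$, and non-renormalisable. Let $L\ge M+3$ be so large that for each $1\le k\le M$ there is $p\in(k,L]$ with $Q_0(p)<k$. We consider maps $Q$ with
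\begin{equation}\label{eq:seed}
Q=Q_0\text{ on }[1,L],\qquad Q(L+1)=M+1,\qquad Q(p)\le p-2\text{ for }p>L.
\end{equation}
We regard $Q$ as a sequence, and call $Q(p)$ the entry at position $p$.

\begin{lemma}\label{lem:seed}
Let $Q$ satisfy \eqref{eq:seed}.
\begin{enumerate}
\item[(a)] Condition \eqref{eq:adm} holds at every $p\le L$.
\item[(b)] It holds at $p$ if $Q^2(p)\le f\le Q(p+1)$ for some $f>M$.
\item[(c)] If it holds at all $p$ and $Q$ is unbounded, then $Q$ belongs to a tent map with infinite critical orbit. Its slope is arbitrarily close to $s_0$ if $L$ is large enough.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first $L-p$ terms of $\tau(p)$ and of $\tau(Q^2(p))$ are the same as for $Q_0$. If they do not decide the comparison, the next terms do, since these are $M+1$ and at most $M$, respectively.

(b) We have $Q(Q^2(p)+1)\le\max\{M,Q^2(p)-1\}<f\le Q(p+1)$.

(c) For $k>M$ we have $Q(k+1)<k$. Together with the choice of $L$, this excludes renormalisation, so Section~\ref{sec:symb} provides the tent map. Its kneading sequence shares $S_L$ symbols with that of $T_{s_0}$, and kneading sequences depend strictly monotonically on the slope.
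\end{proof}

\subsection{Proof of Theorem~\ref{thm:nastyex}}\label{app:nest}
Fix a sequence $m(i)\in\{1,\dots,i\}$ that takes every positive integer value infinitely often. Put $f_i=M+i$ and $n_1=0$. We extend $Q_0|_{[1,L]}$ in stages $i=1,2,\dots$. At the start of stage $i$ we have finite words $w^i_1,\dots,w^i_{i-1}$ of integers. They encode the first $i-1$ rows of the nest.

Choose $k_i\ge n_i+i$ exceeding the last defined position by at least $2$, and let $w^i_i$ be the one-letter word $(k_i-1)$. Fill all free positions up to and including $k_i$ with $f_i$. Then append
$$w^i_{m(i)},\quad f_i,\quad k_i,\quad l_i,$$
where $l_i$ is the position of the entry $f_i$ just displayed. Thus
$$Q(k_i-1)=Q(k_i)=Q(l_i)=f_i,\qquad Q(l_i+1)=k_i,\qquad Q(l_i+2)=l_i.$$
Put $n_{i+1}=n_i+S_{l_i+1}$, and for $j\le i$ define
$$w^{i+1}_j=\begin{cases}(l_i,\,k_i,\,w^i_j)&\text{if }j<m(i),\\ (l_i,\,l_i)&\text{if }j=m(i),\\ (l_i+1,\,w^i_j)&\text{if }j>m(i).\end{cases}$$
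By induction, all letters of $w^i_j$ are less than $k_i$, its first letter is at least $f_i$, and
\begin{equation}\label{eq:words}
w^i_1\prec w^i_2\prec\dots\prec w^i_i,
\end{equation}
with none of these words a prefix of another. In particular \eqref{eq:seed} holds.

\emph{Admissibility.} Consider the entry at a position $p>L$. If it was introduced at stage $i$ as $f_i$, $k_i-1$, $k_i$ or $l_i$, then $Q^2(p)\le f_i$. The next entry is $k_i$, $l_i$, the first letter of some $w^i_j$, or $f_{i'}$ with $i'\ge i$. So Lemma~\ref{lem:seed}(b) applies. If it was introduced as $l_i+1$, then $Q^2(p)=k_i$. In this case $\tau(p)$ begins with some $w^i_j$ with $j>m(i)$, while $\tau(k_i)$ begins with $w^i_{m(i)}$. So \eqref{eq:adm} follows from \eqref{eq:words}.

Fix $i$. Once every $j\le i$ has occurred as $m(i')$ for some $i'>i$, the words contain only letters introduced after stage $i$. These exceed $f_i$. Hence $Q(k)\to\infty$, and Lemma~\ref{lem:seed}(c) gives a tent map with slope close to $s_0$.

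\emph{The nest.} For $j\le i$, let $i'\ge i$ be minimal with $m(i')=j$. The word $w^{i'}_j$ is written into $Q$ at stage $i'$, and it has $w^i_j$ as a suffix. Let $p$ be the position just before that suffix, and put $u^i_j=\gamma_p$. Then $u^i_{m(i)}=\gamma_{k_i}$. Since $\tau(p)$ begins with $w^i_j$ and $\tau(l_i+1)$ begins with $l_i$, relations \eqref{eq:order} and \eqref{eq:words} give
\begin{equation}\label{eq:us}
u^i_1>u^i_2>\dots>u^i_i>\gamma_{l_i+1}.
\end{equation}
We claim that
\begin{equation}\label{eq:thread}
T^{n_{i+1}-n_i}(V(u^{i+1}_j))=V(u^i_j)\qquad(j\le i).
\end{equation}
Write $u=u^{i+1}_j$, $k=k_i$, $l=l_i$ and $m=m(i)$, so that $n_{i+1}-n_i=S_{l+1}=S_l+S_k$. Note that $\gamma_l\in\Upsilon_k$ and $F(\gamma_l)=\gamma_{l+1}$. We use \eqref{eq:gamma} and \eqref{eq:us} in three cases.
\begin{itemize}
\item If $j<m$, then $u\in\Upsilon_l$, $F(u)\in\Upsilon_k$ and $F^2(u)=u^i_j>\gamma_{l+1}$. Hence $F(u)>\gamma_l$. So $G(u)=F(u)$ and $G^2(u)=\max\{u^i_m,u^i_j\}=u^i_j$.
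\item If $j=m$, then $u$ and $F(u)$ lie in $\Upsilon_l$, so $F(u)<\gamma_l$. Hence $G(u)=\gamma_l\in\Upsilon_k$ and $G^2(u)=\max\{\gamma_k,\gamma_{l+1}\}=u^i_m$.
\item If $j>m$, then $u\in\Upsilon_{l+1}$ and $G(u)=\max\{\gamma_{l+1},u^i_j\}=u^i_j$.
\end{itemize}
In each case \eqref{eq:thread} follows from \eqref{eq:V}.

So there are subcontinua $H^j$ with $H^j_{n_i}=V(u^i_j)$ for all $i\ge j$. Their projections are levels by \eqref{eq:V}, and $H^{j+1}\subset H^j$ by \eqref{eq:us}. Finally, $u^j_j\in\Upsilon_{k_j-1}$, so $u^j_j\le s^{-k_j}$ by \eqref{eq:range}. Therefore
$$|H^j_0|\le s^{n_j+1-k_j}\le s^{1-j}\to0.$$
The projections of the $H^j$ thus form a nest, and $\E_N\ne\emptyset$ by Theorem~\ref{thm:FisS}.\qed

\subsection{Proof of Theorem~\ref{thm:arcs}}\label{app:arcs}
As in \cite[Proposition A.1]{AABC}, we make longer and longer words appear in $\nu$ by repeating an initial block with its last symbol switched. Here we do so with a very sparse set of values of $Q$, which lets us control all subcontinua.

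Put $f=M+1$, $a_0=L+1$ and $N_1=L+2$, and set $Q(L+1)=Q(L+2)=f$. At the start of stage $m\ge1$, the map $Q$ is defined on $[1,N_m]$ and $a_0,\dots,a_{m-1}$ are known. Select a pair $(h,e)$ with $0\le h<m$ and $Q(a_h)<e\le N_m$. We arrange the selections so that every pair $(h,e)$ with $e>Q(a_h)$ is selected at some stage. Put
$$j=Q(a_h),\qquad b_m=2\sum_{p\le N_m}S_p.$$
Fill the positions $N_m+1,\dots,b_m+1$ with $f$, and then append
$$a_h,\quad Q(j+1),\dots,Q(e),\quad b_m.$$
Let $a_m$ be the position of this copy of $Q(e)$, and let $N_{m+1}=a_m+1$.

Then \eqref{eq:seed} holds, and $f<a_0<b_1<a_1<b_2<\cdots$. We call the $a_m$ \emph{$a$-values} and the $b_m$ \emph{$b$-values}. All of them occur as entries. The following properties hold.
\begin{itemize}
\item[(P1)] Every entry greater than $f$ is an $a$-value or a $b$-value.
\item[(P2)] For $m\ge1$ we have $Q(b_m)=Q(b_m+1)=f$ and $Q(a_m+1)=b_m$.
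\item[(P3)] If $k\le b_m$ and $Q(k+1)>f$, then $k<N_m$.
\item[(P4)] No two consecutive entries are $a$-values.
\end{itemize}
Only (P4) needs an argument. By induction it suffices to check that the entry $Q(j+1)$ following $a_h$ is not an $a$-value. If $j\le f$, then $Q(j+1)\le M$. Otherwise $j$ is an $a$-value or a $b$-value, and $Q(j+1)$ is $f$ or a $b$-value.

\emph{Admissibility.} Lemma~\ref{lem:seed}(b) applies at the positions filled with $f$ and at the last position of each stage. Let $p$ be any other position of stage $m$. Put $p'=j$ if $p$ is the position of the leading $a_h$. Otherwise let $p'\in(j,e]$ be the position from which the entry was copied. Then $\tau(p)$ begins with $Q(p'+1),\dots,Q(e),b_m$. Since $b_m>Q(e+1)$, we get $\tau(p)\succ\tau(p')$. In the first case $p'=Q^2(p)$. In the second case, induction on the position gives $\tau(p')\succeq\tau(Q^2(p'))=\tau(Q^2(p))$. So Lemma~\ref{lem:seed}(c) gives a tent map with slope close to $s_0$.

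\emph{The critical orbit is dense.} Let $U_j$ be the open interval between $c$ and $c_{S_j}$. For $e>j$ put $W(j,e)=\nu_{S_j+1}\cdots\nu_{S_e-1}\nu'_{S_e}$. By (R), $T^{S_{j+1}-S_j}$ maps $U_j$ affinely onto $U_{j+1}\cup\{c\}\cup U_{Q(j+1)}$, and the intermediate images avoid $c$.

Let $y\in U_j$ be a point that is not precritical. By expansion, it cannot follow $c_{S_j}$ forever. So there is $e>j$ such that the itinerary of $T(y)$ begins with $W(j,e)$ and $T^{S_e-S_j}(y)\in U_{Q(e)}$. Repeating this for a non-precritical $y\in U_f$, we find that $T(y)$ has an itinerary of the form
$$W(j_0,e_0)W(j_1,e_1)\cdots,\qquad j_0=f=Q(a_0),\quad j_{n+1}=Q(e_n).$$

Suppose that $(h,e)$ is selected at stage $m$, and let $j=Q(a_h)$. By \eqref{eq:blocks}, the word $\nu_1\cdots\nu_{S_{a_m}}$ ends with
$$\Delta_{a_h}\Delta_{Q(j+1)}\cdots\Delta_{Q(e)}=\Delta_{a_h}\nu_{S_j+1}\cdots\nu_{S_e}.$$
Hence $\Delta_{a_m}$ ends with $\Delta_{a_h}W(j,e)$. Also $Q(a_m)=Q(e)$. By induction on $n$, the word $W(j_0,e_0)\cdots W(j_n,e_n)$ is a suffix of $\Delta_a$ for some $a$-value $a$ with $Q(a)=j_{n+1}$. Since $a$ is an entry of $Q$, this word occurs in $\nu$. Therefore $T(y)\in\overline{\orb(c)}$. So $\overline{\orb(c)}$ contains an interval, and equals $I$.

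\emph{Proper subcontinua are arcs.} Let $H$ be a non-degenerate proper subcontinuum. By Proposition~\ref{prop:arc} we may assume that it has infinitely many critical projections. In the notation of \eqref{eq:chain}, it then suffices to prove that
$$\varphi_i:=s^{n_i}t_i\to0.$$
After a shift, we may assume that $n_0=0$ and $k_i>a_0$ for all $i$. For $i\ge1$ we have $\gamma_{k_i}\le r_{i-1}$, so
$$a_0<k_{i-1}\le Q(k_i+1)<k_i.$$
By (P2), no $k_i$ with $i\ge1$ is a $b$-value. We also have
\begin{equation}\label{eq:small}
i\ge1,\quad t\le r_i,\quad t\in\Upsilon_{b_m}\quad\Longrightarrow\quad s^{n_i}t\le s^{-n_i}.
\end{equation}
Indeed, here $k_i\le b_m$, so $k_i<N_m$ by (P3). Hence $n_i=S_{k_1}+\dots+S_{k_i}\le b_m/2$, while $t\le s^{-b_m}$ by \eqref{eq:range}.

Suppose that $r_{i-1}=\gamma_{k_i}$ for infinitely many $i$. We always have $r_{i-1}=G(r_i)$, and $G$ maps the set $\{\gamma_k:k\ge0\}$ into itself. So all $r_i$ lie in this set, and all $k_i$ are entries of $Q$. Thus $k_i$ is an $a$-value for every $i\ge1$. But if $i\ge2$ and $r_{i-1}=\gamma_{k_i}$, then $k_{i-1}=Q(k_i+1)$ is a $b$-value by (P2). This is a contradiction. After another shift we may therefore assume that
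$$r_i=F(r_{i+1}),\qquad t_i=\gamma_{k_{i+1}}\qquad(i\ge0).$$

Put $q_i=Q(k_{i+1}+1)$, so that $q_i\ge k_i$ and $t_i\in\Upsilon_{q_i}$. By (P1), one of the following cases holds for each $i\ge2$.
\begin{enumerate}
\item[(i)] \emph{$q_i$ is a $b$-value.} Then $\varphi_i\le s^{-n_i}$ by \eqref{eq:small}.
\item[(ii)] \emph{$q_i$ is an $a$-value and $q_i=k_i$.} Then $q_{i-1}=Q(k_i+1)$ is a $b$-value. Both $t_i$ and $r_i$ lie in $\Upsilon_{k_i}$, so $\gamma_{k_{i+1}+1}=F(t_i)\le F(r_i)=r_{i-1}$. Hence $Q(k_{i+1}+2)\ge k_{i-1}>f$, and this entry is a $b$-value by (P4). Thus \eqref{eq:small} applies at the index $i-1$ to both $t_{i-1}$ and $F(t_i)$. Since $\lambda_{k_i}t_i=t_{i-1}+F(t_i)$, we get $\varphi_i\le2s^{-n_{i-1}}$.
\item[(iii)] \emph{$q_i$ is an $a$-value and $q_i>k_i$.} Then $t_i<\zeta_{k_i}=t_{i-1}/\lambda_{k_i}$, so $\varphi_i<\varphi_{i-1}$.
\end{enumerate}
If (i) or (ii) occurs infinitely often, it follows that $\varphi_i\to0$. Otherwise (iii) holds for all large $i$. Put $g_i=S_{q_i}-n_i$, so that $\varphi_i\le s^{-g_i}$ by \eqref{eq:range}. For large $i$,
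$$g_i-g_{i-1}=S_{q_i}-S_{k_i}-S_{Q(k_i+1)}=S_{q_i}-S_{k_i+1}\ge0.$$
If $g_i\to\infty$, we are done. If not, then for all large $i$ the integer $g_i$ equals a constant $g$, and $q_i=k_i+1$. In that case
$$\varphi_i=s^{-g}\lambda_{q_i}t_i=s^{-g}(\gamma_{q_i}+\gamma_{k_{i+1}+1})=s^{-g}(\gamma_{q_i}+\gamma_{q_{i+1}}).$$
The $q_i$ are $a$-values tending to infinity, and $\gamma_{a_m}\in\Upsilon_{b_m}$. So again $\varphi_i\to0$, and $H$ is an arc.\qed

\end{document}
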